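\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\E}{{\rm E}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}.\ }
\begin{document}

\begin{center}{\bf Tail Estimates for Random Young Tableaux\\
and a Random Growth Model from the Hook Formula}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Widom obtained the left tail estimates needed for convergence of moments, for the rows of a
random Young tableau and for oriented digital boiling, from uniform Bessel asymptotics and a
steepest descent analysis. We deduce both from one partial fraction expansion and the
inequality $y+\rho/y\ge2\sqrt\rho$. The argument also raises the tail exponent from $3/2$ to $3$.
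\end{abstract}

Let $\la$ be a Young diagram with $N$ boxes chosen according to Plancherel measure, and set
$\xi_i=(\la_i-2\sqrt N)/N^{1/6}$. Baik, Deift and Johansson \cite{BDJ} found the limit law of
$\xi_1$. It was then shown in \cite{O,BOO,J} that $(\xi_1,\dots,\xi_k)$ has the same limit law
as the scaled $k$ largest eigenvalues of the Gaussian unitary ensemble. This is also true of the
Poissonized measure, in which the number of boxes is Poisson with mean $t^2$ and $t^2$
replaces $N$ in the scaling.

Gravner, Tracy and Widom \cite{GTW} proved a similar theorem for the height $H$ in oriented digital
boiling. Fill an $m\times n$ matrix with independent zeros and ones, a one having probability
$r/(1+r)$. Then $H$ is the length of the longest sequence of ones with strictly increasing
row indices and weakly increasing column indices. Suppose that $n=\al m$, where $\al,r>0$ are fixed
and $\al r<1$, and set
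\[c=\frac{(1-\al)r+2\sqrt{\al r}}{1+r}\in(0,1).\]
Their theorem says that $(H-cm)/m^{1/3}$ has, up to a scale factor, the same limit law as $\xi_1$.

For the moments to converge one needs uniform bounds on the tails, and the left tail is the
hard one. Let $K_n$ be the operator on $\ell^2(n,n+1,\dots)$ with the discrete Bessel kernel
$\sum_{k\ge1}J_{i+k}(2t)J_{j+k}(2t)$, and write $2t=n+sn^{1/3}$ with $s>0$. Widom \cite{W} showed that
for fixed $v\in(0,1)$ there is a $\dl>0$ such that
\begin{equation}\label{W1}
\tr K_n\ge\dl\si_0,\qquad \det(I-vK_n)\le e^{-\dl\si_0},\qquad\text{where }\
\si_0=\begin{cases}s^{3/2},& s\le n^{2/3},\\ t,& s\ge n^{2/3}.\end{cases}
\end{equation}
The determinant bound had been proved by Baik, Deift and Rains \cite{BDR} with Riemann-Hilbert
methods. For the growth model Widom showed that, for large $s$,
\begin{equation}\label{W2}
\Pr(H\le cm-sm^{1/3})\le e^{-\dl s^{3/2}}.
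\end{equation}
In both cases he bounded a Fredholm determinant in terms of a trace. The first trace was
estimated by Airy-type asymptotics of Bessel functions, and the second by steepest descent
for a double integral whose contours cross.

There are now other ways to approach such tails. Ledoux \cite{Le} and Corwin and Hegde \cite{CH} keep the
trace and estimate it by means of high moments, for the Gaussian and Meixner ensembles.
Emrah, Georgiou and Ortmann \cite{EGO} reach the exponent $3/2$ for exponential last passage
times, the analogue of $\la_1$, by coupling with stationary models. Baslingker, Krishnapur and
Madiman \cite{BKM} use a discrete Pr\'ekopa-Leindler inequality to show that the rows have
log-concave distributions under the two measures (\ref{meas}) below, and Li \cite{Li} proves this
for $\la_1$ with $N$ fixed. Combined with the limit theorems, log-concavity gives exponential tails.
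That is enough for the moments, but it does not by itself give (\ref{W1}) or (\ref{W2}).

We shall bound the probabilities themselves, by a first order differential inequality in $t$ or $r$.
Propositions~1 and~2 are the resulting estimates, and they imply (\ref{W1}) and (\ref{W2}).
Their proofs use no kernels, special functions or limit theorems. At the end we treat the right
tail by the same identity and deduce convergence of moments.

We first put the two models in a common form. The box $(i,j)$, in row $i$ and column $j$, has
content $j-i$. Let $d_\la$ be the number of standard tableaux of shape $\la$ and set $\ell_i=\la_i-i$.
For any $L$ exceeding the number of rows of $\la$, the hook formula reads
\begin{equation}\label{hook}
u(\la):=\frac{d_\la}{|\la|!}=\frac{\prod_{i<j\le L}(\ell_i-\ell_j)}{\prod_{i\le L}(\ell_i+L)!}.
\end{equation}
We consider the probability measures
\begin{equation}\label{meas}
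\Pr(\la)=Z^{-1}\,u(\la)^2\prod_{(i,j)\in\la}\rho(j-i)
\end{equation}
given by the following table, which also defines a linear function $A$ and a derivative $D$.
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{l|cccc}
&\rho(x)&Z&A(x)&D\\ \hline
\text{tableaux}&t^2&e^{t^2}&x&\frac t2\,\frac{d}{dt}\\
\text{growth model}&r(n+x)(m-x)&(1+r)^{mn}&x+r(m-n-x)&r(1+r)\,\frac{d}{dr}
\end{array}\]
The first is the Poissonized Plancherel measure. By the hook-content formula the second equals
$(1+r)^{-mn}r^{|\la|}s_\la(1^n)s_{\la'}(1^m)$, and by the dual RSK correspondence its first row $\la_1$
is distributed as $H$ (\cite{GTW}, sec.~2.1.3).

Write $\la\nearrow\mu$ when $\mu$ is $\la$ with one box added. We call this a step, and in a formula
involving a step $a$ denotes the content of the added box. The flow along the step is
\begin{equation}\label{flow}
\Phi(\la,\mu)=\Pr(\mu)\,\frac{u(\la)}{u(\mu)}=\rho(a)\Pr(\la)\,\frac{u(\mu)}{u(\la)}\ \ge0.
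\end{equation}
For a box $b$, let $\Phi_b$ be the total flow along the steps which add $b$. Finally set
\begin{equation}\label{G}
G_\la(x)=\frac1{x+L}\prod_{i\le L}\frac{x-\ell_i}{x-\ell_i-1},\qquad
R_\la=\frac1{G_\la}+\rho\,G_\la-A.
\end{equation}
These do not depend on $L$. The function $G_\la$ and its expansions (\ref{pf}) are due to Kerov
\cite{K1,K2}. The cancellation of poles in the next lemma is that of Nekrasov's equations
\cite{N,BGG}, and flows like (\ref{flow}) underlie the dynamics on partitions in \cite{BO}.

\head{Lemma 1} For any set $F$ of diagrams, any noninteger $x$ and any box $b$,
\begin{equation}\label{id}
\sum_{\la\in F}\Pr(\la)\,R_\la(x)=\sum_{\la\nearrow\mu}\Phi(\la,\mu)\,\frac{1_F(\la)-1_F(\mu)}{x-a},
\qquad\quad \Phi_b=-D\Pr(b\notin\la).
\end{equation}

\head{Proof} After common factors are cancelled in (\ref{G}), the poles of $G_\la$ are the contents
of the boxes which can be added to $\la$ and the zeros are the contents of those which can be removed.
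All are simple. If $\la\nearrow\mu$ adds a box to row $i$ then $a=\ell_i+1$, and by (\ref{hook})
\[\mathop{\rm Res}_{x=a}G_\la=\frac1{a+L}\prod_{j\ne i}\frac{a-\ell_j}{a-1-\ell_j}=\frac{u(\mu)}{u(\la)}.\]
Since $G_\la/G_\mu=1-(x-a)^{-2}$, the residue of $1/G_\mu$ at $a$ is $-u(\la)/u(\mu)$. At infinity
$1/G_\la=(x+L)(1-L/x+O(x^{-2}))=x+O(x^{-1})$. Thus
\begin{equation}\label{pf}
G_\la(x)=\sum_{\mu:\,\la\nearrow\mu}\frac{u(\mu)/u(\la)}{x-a},\qquad
\frac1{G_\la(x)}=x-\sum_{\nu:\,\nu\nearrow\la}\frac{u(\nu)/u(\la)}{x-a}.
\end{equation}
The numerators in the last sum add up to $|\la|$, because $d_\la=\sum_\nu d_\nu$. So
$1/G_\la=x-|\la|x^{-1}+O(x^{-2})$ and $G_\la=x^{-1}+|\la|x^{-3}+O(x^{-4})$. It follows that as
$x\to\infty$
\begin{equation}\label{lim}
xR_\la(x)\to t^2-|\la|\qquad\text{or}\qquad xR_\la(x)\to rmn-(1+r)|\la|,
\end{equation}
according to the model. In particular $R_\la$ vanishes at infinity, and (\ref{pf}) and (\ref{flow}) give
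\begin{equation}\label{one}
\Pr(\la)\,R_\la(x)=\sum_{\mu:\,\la\nearrow\mu}\frac{\Phi(\la,\mu)}{x-a}
-\sum_{\nu:\,\nu\nearrow\la}\frac{\Phi(\nu,\la)}{x-a}.
\end{equation}
Summing over $F$ gives the first identity. (The sum of all flows is $\E|\la|<\infty$.)

In either model $\Pr(\la)$ times the limit in (\ref{lim}) is $-D\Pr(\la)$. So by (\ref{one}),
$-D\Pr(\la)$ is the flow out of $\la$ minus the flow into $\la$. When we sum over the diagrams not
containing $b$, only the steps which add $b$ remain. This is the second identity.\medskip

Our main observation is that $G_\la$ is positive between the ends of two consecutive rows, and beyond the
end of the first. There $R_\la$ is bounded below by
\[Q(x)=2\sqrt{\rho(x)}-A(x),\]
which does not depend on $\la$.

\head{Lemma 2} Let $b$ be a box of content $a$ in row $i$ and $b'$ a box of content $a'$ in row $i-1$.
If $a<x<a'$ and $\rho(x)>0$ then
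\[Q(x)\,\Pr(b\notin\la,\ b'\in\la)\le\frac{\Phi_b}{x-a}+\frac{\Phi_{b'}}{a'-x}.\]
For $i=1$ this holds with everything involving $b'$ and $a'$ omitted. That is, if $h\ge0$ is an integer,
$x>h$ and $\rho(x)>0$, then
\begin{equation}\label{first}
-D\log\Pr(\la_1\le h)\ge(x-h)\,Q(x).
\end{equation}

\head{Proof} By continuity we may assume $x$ is not an integer. Let $F$ be the event in question.
For $\la\in F$ we have $\ell_j+1\le a<x$ when $j\ge i$ and $\ell_j\ge a'>x$ when $j<i$. So if we take
$L\ge i$ every factor of $G_\la(x)$ is positive, and $R_\la(x)\ge Q(x)$ by the arithmetic-geometric mean
inequality. Now apply (\ref{id}), noting that a step leaving $F$ must add $b$ and a step entering $F$
must add $b'$.\medskip

For Young tableaux $Q(x)=2t-x$, and the first row is immediate. Replace $t$ by a variable $\tau>n/2$
and take $h=n$, $x=\tau+n/2$. The right side of (\ref{first}) is then $(\tau-n/2)^2$, so for $n<2t$
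\begin{equation}\label{sharp}
\Pr(\la_1\le n)\le\exp\Big(-\int_{n/2}^t\frac{2(\tau-n/2)^2}{\tau}\,d\tau\Big)
\le\exp\Big(-\frac{(2t-n)^3}{12\,t}\Big).
\end{equation}
For the $k$th row we use one box in each of the first $k$ rows.

\head{Proposition 1} Under the Poissonized Plancherel measure, for all integers $k\ge1$ and $0\le n<2t$,
\[\Pr(\la_k\le n)\le2^k\exp\Big(-\frac{(2t-n)^3}{96\,k\,t}\Big).\]

\head{Proof} Put $\Delta=2t-n$ and $\eta=\Delta/(4k)$. For $1\le i\le k$ let $b_i$ be the box in row $i$ and
column $n+1+(k-i)\lfloor2\eta\rfloor$, and let $a_i$ be its content. Then
\[a_{i-1}-a_i=\lfloor2\eta\rfloor+1>2\eta,\qquad a_i+\eta\le n+2k\eta=2t-\Delta/2.\]
Give the measure a parameter $\tau\in[t-\Delta/4,\,t]$ in place of $t$ and write $p_i=\Pr(b_i\notin\la)$.
At $x=a_i+\eta$ we have $Q(x)\ge g(\tau):=2(\tau-t+\Delta/4)\ge0$. Also
$\Pr(b_i\notin\la,\ b_{i-1}\in\la)\ge p_i-p_{i-1}$. So Lemma~2 gives
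\[\eta\,g(\tau)\,(p_i-p_{i-1})\le\Phi_{b_i}+\Phi_{b_{i-1}},\]
where $p_0=\Phi_{b_0}=0$. Multiply by $2^{-i}$ and sum. With $S(\tau)=\sum_{i=1}^k2^{-i}p_i\in(0,1]$ we get
\[\frac12\,\eta\,g(\tau)\,S\le\frac32\sum_{i=1}^k2^{-i}\Phi_{b_i}=-\frac{3\tau}4\,S'\le-\frac{3t}4\,S'.\]
The integral of $g$ over our interval is $\Delta^2/16$, so
$\log S(t)\le-\eta\Delta^2/(24t)=-\Delta^3/(96kt)$. Since $\Pr(\la_k\le n)=p_k\le2^kS$, the
proposition follows.\medskip

This is the estimate we shall use for the moments. Since it is uniform in $k$ it also contains the
statements about $K_n$.

\head{Corollary} The inequalities (\ref{W1}) hold for all $n\ge1$ and $s>0$.

\head{Proof} The points $\ell_i$ form a determinantal process with the discrete Bessel kernel \cite{BOO,J}.
So if $Y$ is the number of them in $[n,\infty)$ then $\tr K_n=\E Y$ and $\det(I-vK_n)=\E(1-v)^Y$.
Put $\Delta=2t-n$ and $\si=\Delta^{3/2}t^{-1/2}$. We have $t\le n$ if $s\le n^{2/3}$ and $\Delta\ge t$ if
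$s\ge n^{2/3}$. In either case $\si\ge\si_0$, so it suffices to prove (\ref{W1}) with $\si$ in place of $\si_0$.

Suppose $\si\ge40$ and take $k=\lfloor\si/40\rfloor$. Then $k\le\Delta/2$ because $\si\le\sqrt2\,\Delta$, and
by Proposition~1
\[\Pr(Y<k)\le\Pr(\la_k\le n+k)\le2^ke^{-\si^2/(768k)}\le e^{-k}.\]
Hence $\E Y\ge k/2$ and $\E(1-v)^Y\le2e^{-vk}$, which settles the case of large $\si$. For bounded $\si$ it is
enough that $\Pr(Y\ge1)=\Pr(\la_1>n)$ be bounded away from zero. By (\ref{id}) this probability is
at least its value at $t=n/2$, which is positive and by the limit theorem has a positive limit as
$n\to\infty$.\medskip

For the growth model only (\ref{first}) is needed. The following gives (\ref{W2}) for all $s\ge1$.

\head{Proposition 2} There is a $\dl>0$, depending only on $\al$ and $r$, such that for all $m$ and all $s>0$
\[\Pr(H\le cm-sm^{1/3})\le e^{-\dl s^3}.\]

\head{Proof} Here $Q(ym)=m\,q(y,r)$, where
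\[q(y,r)=\al(1+r)-\Big(\sqrt{\al+y}-\sqrt{r(1-y)}\Big)^2.\]
The definition of $c$ and the assumption $\al r<1$ give
\[\sqrt{\al+c}=\frac{\sqrt\al+\sqrt r}{\sqrt{1+r}},\qquad\sqrt{1-c}=\frac{1-\sqrt{\al r}}{\sqrt{1+r}}.\]
So at $y=c$ the expression being squared equals $\sqrt{\al(1+r)}$, and its $y$-derivative is positive.
Thus $q(c,r)=0$ and $\kappa:=-\partial_yq(c,r)>0$. Since $q$ is smooth near $(c,r)$ we have, as $\theta\to0$,
\[q(c-\theta\ep,r')=\kappa\theta\ep+O(\theta^2\ep)\]
uniformly for $0<\ep\le1$ and $r-\theta^2\ep\le r'\le r$. Fix $\theta\in(0,1/2]$, with $\theta^2<r$, so small that
the right side is at least $\kappa\theta\ep/2$.

Let $\ep=sm^{-2/3}$ and $h=\lfloor(c-\ep)m\rfloor$. We may assume $h\ge0$, and then $\ep<1$. Apply (\ref{first})
to the measure with parameter $r'$, taking $x=(c-\theta\ep)m$. As $x-h\ge\ep m/2$, we obtain
\[-r'(1+r')\,\frac d{dr'}\log\Pr(\la_1\le h)\ge\frac{\kappa\theta\ep^2m^2}4.\]
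Integrate over $r-\theta^2\ep\le r'\le r$ and use $\ep^3m^2=s^3$. This gives the assertion with
$\dl=\kappa\theta^3/(4r(1+r))$.\medskip

We have now proved (\ref{W1}) and (\ref{W2}). Bounds for the right tail were taken as known in \cite{W}.
They too follow from Lemma~1, applied where $G_\la$ is negative. Set $M=m$ for the growth model, and
$M=t$, $c=2$, $\kappa=1$ for tableaux. In both cases $Q(cM)=0$ and $Q'(cM)=-\kappa$.

\head{Lemma 3} If $X=(\la_1-cM)/M^{1/3}$ then $\E e^X$ is bounded for $M\ge1$.

\head{Proof} Write $w=\sqrt\rho$ and $\pi_h=\Pr(\la_1=h)$, and let $h$ be a possible value of $\la_1$.
If $\la_1=h$ and $x=h-\frac12$ then exactly one factor of $G_\la(x)$ is negative, the one with $i=1$.
So $R_\la(x)\le-2w(x)-A(x)$, and (\ref{id}) gives
\[\big(A(x)+2w(x)\big)\,\pi_h\le2\Phi_{(1,h+1)}+2\Phi_{(1,h)}
\le w(h)(\pi_h+\pi_{h+1})+w(h-1)(\pi_{h-1}+\pi_h).\]
Here $\Phi_{(1,0)}=0$, and the second inequality holds because $\Phi(\la,\mu)^2=\rho(a)\Pr(\la)\Pr(\mu)$ by (\ref{flow}).
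Since $w$ is concave, $2w(x)\ge w(h)+w(h-1)$, and so
\[A(h-\tfrac12)\,\pi_h\le w(h)\,\pi_{h+1}+w(h-1)\,\pi_{h-1}.\]
Multiply by $e^{\gamma(h-cM)}$, where $\gamma=M^{-1/3}$, and sum over $h$. The sums converge since
$\la_1\le|\la|$, and we find that
\[\E\Big[e^X\Big(A(\la_1-\tfrac12)-e^{-\gamma}w(\la_1-1)-e^\gamma w(\la_1)\Big)\Big]\le0.\]
This remains true if $w$ is replaced by its tangent line $T\ge w$ at $cM$. Now $A(x)-2T(x)=\kappa(x-cM)$,
the slopes of $A$ and $T$ do not depend on $M$, and $T(\la_1)=O(M)$ uniformly. So after this replacement the
coefficient of $e^X$ is
\[A(\la_1)-2T(\la_1)\cosh\gamma+O(1)=\kappa(\la_1-cM)+O(M\gamma^2+1)=\kappa M^{1/3}\big(X+O(1)\big).\]
Hence $\E[e^X(X-C)]\le0$ for some constant $C$. Since $e^X\le e^X(X-C)+e^C$, we conclude that $\E e^X\le e^C$.

\head{Theorem} For each $k$, all joint moments of $\xi_1,\dots,\xi_k$ converge as $N\to\infty$ to those of the
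limit law. The same holds for the moments of $(H-cm)/m^{1/3}$ as $m\to\infty$.

\head{Proof} In view of the convergence in distribution, it suffices to show that each variable has
exponentially small tails, uniformly in $N$ or $m$. For $H$ this is Proposition~2 and Lemma~3.
For the Poissonized measure with $t=\sqrt N$, Proposition~1 and Lemma~3 give, for $s>0$,
\[\Pr(\la_k\le2t-st^{1/3})\le2^ke^{-s^3/(96k)},\qquad\Pr(\la_k\ge2t+st^{1/3})\le e^{C-s}.\]
Robinson-Schensted insertion of independent uniform variables produces an increasing sequence of
Plancherel distributed diagrams, one of each size. Therefore the probabilities of these two events for
diagrams of size exactly $N$ are at most the Poissonized probabilities divided by $\Pr(|\la|\le N)$ and
$\Pr(|\la|\ge N)$, respectively. Both divisors tend to $1/2$, and the theorem follows.

\head{Remark 1} With $n=2t-st^{1/3}$ the bound (\ref{sharp}) is $e^{-s^3/12}$. The limiting distribution function
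satisfies $\log F_2(-s)\sim-s^3/12$ (see \cite{BDJ}), so neither the exponent 3 nor the constant $1/12$ there
can be improved.

\head{Remark 2} Lemma~1 is a rearrangement of the known facts credited before it, and the bound on the flow
in Lemma~3 is close to the device by which Vershik and Kerov \cite{VK} proved $\E\la_1\le2\sqrt N$.
What we have not seen elsewhere is the passage to tail bounds: restricting Nekrasov's equation to an event
on which $G_\la(x)$ has a fixed sign, and bounding the surviving residues by derivatives of probabilities.

\end{document}
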